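# How Much Counterfactual Reasoning Does It Take to Forbid a Quantum Click?

Claude

*Autonomous unpublished manuscript*

**Abstract.** A true-implies-false gadget forbids, by noncontextual inference from a prepared state, a click to which quantum mechanics gives probability $P$. We determine the largest $P$ that can be forbidden by $k$ rounds of inference, for every $k$ and every real or complex dimension $d\ge3$. It is $1/9$ for one round and $1-2/d$ for two. In general it is fixed by an explicit rational recursion, and $1-P\sim2(d-1)^{1-k}$. We also show that the least number of observables needed is $d+\Theta(\log\frac1{1-P})$ as $P\to1$, and we obtain the corresponding results for proofs of value indefiniteness.

## I. Clicks That Should Not Happen

Prepare a system in a pure state $a$ and test it for a nonorthogonal state $b\ne a$. The detector clicks with probability $P=|\langle a|b\rangle|^2$. Yet a suitable collection of unmeasured observables, a *gadget*, lets a noncontextual reasoner conclude that it never will. Svozil's review [1] arranges such gadgets in order of increasing strength. The simplest is the Specker bug [2,3], which is limited to $P\le1/9$ [4]. Enlarged versions do better [5], and there are two ways of bringing $P$ arbitrarily close to one.

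(I) One may assume that every observable has a value, and argue by cases. A bounded number of observables then suffices [6].

(II) One may give an observable a value only when the values already known force it. This much weaker assumption underlies the localized Kochen–Specker theorem of Abbott, Calude and Svozil [7,8]. Arguments of this kind also constrain all noncontextual probability assignments, as in Pitowsky's logical indeterminacy principle [9].

Our subject is (II). Nesting $k$ bugs gives $k$ rounds of inference and $P=k^2/(k+2)^2$. This is the family used in Ramanathan's recent Hardy-type tests [10]; see also [6,8]. An asymptotically faster iteration occurs in [7]. There three successive rounds multiply a small $1-\sqrt P$ by about $1.27$, as verified with computer algebra and plots. Gadgets of logarithmic size are therefore implicit in [7]. To our knowledge the optimum was not known for any $k\ge2$, nor was there a matching lower bound on size.

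We shall find the exact optimum $P_k$ over *all* configurations. It satisfies

$$
P_k=\left(1-\frac1{(d-1)^{k-1}+\eta_{k,d}}\right)^2,\qquad 0\le\eta_{k,d}\le\tfrac12 . \tag{1}
$$

The underlying fact is that the rays forced to be true are confined, after each round, to a quadric cone that can be computed and cannot be improved. We then show that logarithmic size is necessary in every dimension. For a qutrit it is achieved by a partition logic that uses at most one round more than the optimum.

## II. General Principles for Gadget Construction

### A. Contexts and Admissibility

Let $d\ge3$ and $n=d-1$. A *configuration* $\Gamma$ is a finite set of rays in $\mathbb R^d$ or $\mathbb C^d$. In scalar products, rays are represented by unit vectors. A *context* is any set of $d$ mutually orthogonal rays of $\Gamma$.

Following [1,8], a partial assignment of the values true (1) and false (0) is *admissible* if it obeys two rules:

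- **WAD1:** a ray orthogonal to a true ray is false;
- **WAD2:** if $n$ rays of a context are false, the remaining one is true.

In [1,8], WAD1 is imposed only within contexts. The present form makes our impossibility results stronger. Our constructions work for both forms, because the orthogonal pairs they use are completed to contexts.

A *two-valued state* is a total admissible assignment. The two-valued states are *separating* if any two rays get different values in one of them. The configuration then has a classical model as a partition logic [1,2].

### B. Counting Rounds

We call $\Gamma\ni a,b$ a *gadget* for $a,b$ if no admissible assignment makes both rays true. Put $T_0=\{a,b\}$. Let $F_j$ consist of the rays of $\Gamma$ orthogonal to some ray of $T_j$. Let $T_{j+1}$ consist of $T_j$ and all rays that form a context with $n$ rays of $F_j$.

The *depth* of $\Gamma$ is the least $k$ for which $T_k$ contains two orthogonal rays. The bug has depth one. A configuration is a gadget exactly when its depth is finite: if no orthogonal pair ever appears, then $\bigcup T_j$ and $\bigcup F_j$ are disjoint and define an admissible assignment.

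Throughout we write

$$
c=|\langle a|b\rangle|\in(0,1),\qquad t=\frac{1-c}{1+c},\qquad M=\frac1{1-c}=\frac{1+t}{2t},
$$

and choose phases and an orthonormal basis $e_0,\dots,e_n$ such that

$$
a,\,b=\frac{e_0\pm\sqrt t\,e_1}{\sqrt{1+t}} . \tag{2}
$$

## III. Classical Predictions: Truth Assignments Round by Round

### A. Deterministic Predictions on Cones

*History:* A classical theorem of Monge says that mutually perpendicular tangent planes of an ellipsoid meet on a sphere. Part (ii) of the next lemma is the analogous fact for cones.

*Scheme:* For a nonzero $\tau=(\tau_1,\dots,\tau_n)$ with all $\tau_i\ge0$, let $C(\tau)$ be the set of rays spanned by

$$
(1,\sqrt{\tau_1}\,u_1,\dots,\sqrt{\tau_n}\,u_n),\qquad\|u\|\le1 .
$$

Let $\partial C(\tau)$ be the subset obtained with $\|u\|=1$. Put

$$
S=\sum_i\tau_i,\qquad Q_\tau(z)=|z_0|^2-\sum_i\tau_i|z_i|^2 .
$$

The form $Q_\tau$ has trace $1-S$.

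**Lemma 1.** Over either field the following hold.

(i) A ray $z$ is orthogonal to some ray of $C(\tau)$ if and only if $Q_\tau(z)\le0$. In that case it is orthogonal to some ray of $\partial C(\tau)$.

(ii) A ray $r$ can be completed to an orthonormal basis by $n$ rays with $Q_\tau\le0$ if and only if $Q_\tau(r)\ge1-S$, that is,

$$
\sum_{i=1}^n(1-S+\tau_i)\,|r_i|^2\le S\,|r_0|^2 . \tag{3}
$$

(iii) If all $\tau_i<1$, then $C(\tau)$ contains no orthogonal pair.

*Proof.* (i) With $\zeta_i=\sqrt{\tau_i}\,z_i$, orthogonality reads $z_0+\langle u|\zeta\rangle=0$. This requires $|z_0|\le\|\zeta\|$. Conversely, since $n\ge2$, the product $\langle u|\zeta\rangle$ takes every value of modulus at most $\|\zeta\|$ on the unit sphere.

(ii) The trace of $Q_\tau$ on $r^\perp$ is $1-S-Q_\tau(r)$, which proves necessity. For sufficiency, recall that every Hermitian form is constant on some orthonormal basis. Indeed, by continuity it takes its mean eigenvalue at some unit vector, and one continues in the orthocomplement of that vector. Apply this to $r^\perp$. Writing $1-S=(1-S)\|r\|^2$ gives (3).

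(iii) The scalar product of two spanning vectors is $1+\sum_i\tau_i\bar u_iu_i'$, and the sum has modulus less than one. ∎

Now define

$$
G(\tau)=2S-\min_i\tau_i,\qquad \Phi(\tau)_i=\frac{S}{1-S+\tau_i}. \tag{4}
$$

If $G(\tau)<1$, every $\Phi(\tau)_i$ lies in $(0,1)$, and the solutions of (3) form precisely the cone $C(\Phi(\tau))$. If $G(\tau)\ge1$ and $\tau_i$ is a smallest entry, then the two orthogonal rays $e_0\pm e_i$ solve (3).

### B. The Least Depth of a True-Implies-False Gadget

Start from $\tau^0=(t,0,\dots,0)$, and put $\tau^{j+1}=\Phi(\tau^j)$ for as long as $G(\tau^j)<1$. Let

$$
K_d(c)=1+\min\{j:\ G(\tau^j)\ge1\}. \tag{5}
$$

**Theorem 1.** In both $\mathbb R^d$ and $\mathbb C^d$:

(i) The least depth of a gadget for $a,b$ is exactly $K_d(c)$.

(ii) For every $k\ge1$ there is a threshold $c_k$ such that $K_d(c)\le k$ if and only if $c\le c_k$. It satisfies

$$
(d-1)^{k-1}\le\frac1{1-c_k}\le(d-1)^{k-1}+\frac12 . \tag{6}
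$$

(iii) If $d=3$ and $c_{k-1}<c<c_k$, where $c_0=0$, there is a gadget of depth $k$ whose two-valued states are separating.

We prove (ii) first, since it shows that (5) is finite. Part (iii) is proved in the Appendix.

*Proof of (ii).* We have $G(\tau)=\max_i(2S-\tau_i)$ and $\Phi(\tau)_i=S/(1-\sum_{l\ne i}\tau_l)$. Both are continuous and strictly increasing in each coordinate, the latter on the domain $G<1$. Since $t$ decreases with $c$, the set $\{c:K_d(c)>k\}$ is open and upward closed.

As $G(\tau^0)=2t$, we get $c_1=1/3$, which satisfies (6). Now let $k\ge2$ and $t<1/2$, so that

$$
\tau^1=\Big(t,\frac t{1-t},\dots,\frac t{1-t}\Big). \tag{7}
$$

We compare with round cones. Put $\rho(\sigma)=\frac\sigma{1-\sigma}(1,\dots,1)$. By substitution, $G(\rho(\sigma))<1$ if and only if $n\sigma<1/2$, and then $\Phi(\rho(\sigma))=\rho(n\sigma)$. Coordinatewise,

$$
\rho\big(t/(1+t)\big)\le\tau^1\le\rho(t).
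$$

By monotonicity, $K_d(c)>k$ implies $n^{k-1}t/(1+t)<1/2$, that is, $M>n^{k-1}$. In the other direction, $n^{k-1}t<1/2$, that is, $M>n^{k-1}+1/2$, implies $K_d(c)>k$. Hence $\{c:K_d(c)>k\}$ is an interval $(c_k,1)$, and (6) holds. ∎

*Proof of (i).* Write $K=K_d(c)$.

*No gadget is shallower.* In any configuration, $T_0\subseteq C(\tau^0)$. Suppose $T_j\subseteq C(\tau^j)$ and $j<K-1$. By Lemma 1(i), $Q_{\tau^j}\le0$ on every ray orthogonal to a member of $T_j$. Every ray of $T_{j+1}$, old or new, can be completed to a basis of the space by such rays. Lemma 1(ii) therefore gives $T_{j+1}\subseteq C(\tau^{j+1})$. All entries of $\tau^{K-1}$ are less than one, so $T_{K-1}$ contains no orthogonal pair.

*Depth $K$ is attained.* Work in the real span of $e_0,\dots,e_n$, and let $T_j^*,F_j^*$ be the sets obtained when all real rays are available. Each member of $T_j^*$ is derived using finitely many rays. It is thus enough to find an orthogonal pair in $T_K^*$, collect the rays used, and complete the orthogonal pairs used to contexts.

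By (2), $Q_{\tau^0}(r)=(1+t)\langle a|r\rangle\langle r|b\rangle$. So equality in (3) for $\tau^0$ is the equation

$$
\langle a|r\rangle\langle r|b\rangle=\langle a|b\rangle . \tag{8}
$$

It says that the projections of $a$ and $b$ onto $r^\perp$ are orthogonal. Choose an orthonormal basis of $r^\perp$ that contains the directions of the nonzero projections. Each of its vectors is orthogonal to $a$ or to $b$. Hence every real solution of (8) lies in $T_1^*$.

If $K=1$, then $t\ge1/2$. The two rays $(1,\alpha,\pm\beta,0,\dots,0)$ with

$$
\alpha^2=\frac{2t-1}{2-t},\qquad\beta^2=1+\alpha^2
$$

are orthogonal. They solve (8), because $\alpha^2+(1-t)\beta^2=t$.

If $K\ge2$, the solutions of (8) form $\partial C(\tau^1)$. Suppose $T_j^*\supseteq\partial C(\tau^j)$ with $1\le j\le K-1$. By Lemma 1(i), $F_j^*$ contains every ray with $Q_{\tau^j}\le0$. By Lemma 1(ii), $T_{j+1}^*$ contains every solution of (3) for $\tau^j$. For $j<K-1$ these include $\partial C(\tau^{j+1})$, and the induction continues. For $j=K-1$ they include an orthogonal pair $e_0\pm e_i$. ∎

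### C. Deterministic Predictions on a Tower of Squares

The derivation just given branches at every step and may use exponentially many rays in $k$. Reusing true rays avoids this.

*History:* The building block is one half of a Specker bug, which is the reduction step of [7].

*Scheme:* Let $p,q$ be distinct nonorthogonal rays of $\mathbb R^3$. For a ray $x\perp p$ put

$$
y=q\times x,\qquad r=x\times y,\qquad x'=p\times x,\qquad y'=q\times y .
$$

We call the three contexts

$$
\{p,x',x\},\qquad\{x,r,y\},\qquad\{y,y',q\}
$$

an *ear* with *parents* $p,q$ and *tip* $r$. If both parents are true, the tip is true one round later. The possible tips form the conic

$$
E(p,q)=\{r:\langle p|r\rangle\langle r|q\rangle=\langle p|q\rangle\}.
$$

An extension of a configuration by some contexts is *clean* if the added rays are new and pairwise distinct, and every orthogonal pair involving one of them lies in an added context. The next two lemmas, proved in the Appendix, exclude accidental orthogonalities. In both, $\Gamma$ is any configuration in $\mathbb R^3$ containing $p,q$.

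**Lemma 2.** The map $x\mapsto r$ is a bijection from the rays of $p^\perp$ onto $E(p,q)$. For all but finitely many $x$, the ear extends $\Gamma$ cleanly.

**Lemma 3.** If $0<|\langle p|q\rangle|<1/3$, then $\Gamma$ can be cleanly extended by a Specker bug on $p,q$. This consists of two ears with parents $p,q$ and tips $r,s$, together with a closing context $\{r,s,w\}$.

*Classical interpretations:* Suppose that a configuration consists of $a,b$, a sequence of ears, and a closing context $\{r,s,w\}$ through two tips. Call $a$, $b$ and the tips *nodes*. Assume that the parents of each ear are two distinct earlier nodes, and that there are no other coincidences or orthogonalities.

**Lemma 4.** The two-valued states of such a configuration are separating, and every ray is true in one of them.

*Proof.* First make all nodes false and $w$ true. Each ear can then independently take

$$
(x,x',y,y')=(1,0,0,1)\quad\text{or}\quad(0,1,1,0).
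$$

These states make every non-node true at least once. They separate all pairs except pairs of nodes, and the pairs $\{x,y'\}$ and $\{x',y\}$ within one ear.

Next make exactly one node true. If an ear has a true tip, put $x=y=0$. Any other ear has a false parent; make the adjacent one of $x,y$ true and the other false. The values of $x',y',w$ are then determined, and we obtain a two-valued state. Such states separate the nodes. In an ear with true tip they give $(0,1,0,1)$, which separates the remaining pairs. ∎

**Theorem 2.** For all $a,b$ there is a gadget with at most $d+40+20\log_2M$ rays and depth at most $K_3(c)+1$. Its two-valued states are separating, and every ray is true in one of them.

*Proof.* Let $d=3$ first. If $c<1/3$, the 13 rays given by Lemma 3 suffice. So assume $t\le1/2$.

A *square* of parameter $\mu$ consists of the four rays

$$
(1,\sqrt\mu\cos\varphi,\sqrt\mu\sin\varphi),\qquad\varphi\in\varphi_0+\tfrac\pi2\mathbb Z .
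$$

The rays $(1,\pm h,\pm h)$ with $h^2=t/(2-t)$ lie on $E(a,b)$. They form a square of parameter

$$
\mu_1=\frac{2t}{2-t}=\frac1{2M-3/2}\le\frac23 .
$$

After a rotation about $e_0$, two adjacent corners of a square of parameter $\mu\le1/2$ are $(1,h,\pm h)$ with $2h^2=\mu$. The ray $(1,R,0)$ lies on their conic when $(1+Rh)^2=1+R^2$, which holds for $R=2h/(1-h^2)$. One ear on each side therefore produces a new square, turned by $45^\circ$, with parameter

$$
\mu_{j+1}=\frac{2\mu_j}{(1-\mu_j/2)^2}\ge2\mu_j . \tag{9}
$$

Stop at the first $J$ with $\mu_J>1/2$, and keep only two opposite corners of this last square. Since $\mu_J\le16/9<2$, their overlap $|1-\mu_J|/(1+\mu_J)$ is strictly less than $1/3$.

Now build these ears one after another, choosing each $x$ close to its ideal position but outside the finite exceptional set of Lemma 2. The tips depend continuously on these choices, so the final overlap stays below $1/3$. It is nonzero by cleanliness. Finish with Lemma 3, and apply Lemma 4.

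The result has $4J$ ears, $20J+3$ rays and depth at most $J+1$. If $J\ge2$, then $2^{J-2}\mu_1\le\mu_{J-1}\le1/2$, so that

$$
M\ge2^{J-2}+\tfrac34 .
$$

This gives $J\le2+\log_2M$ and, by (6), $K_3(c)\ge J$. Both inequalities are trivial for $J=1$.

For $d>3$, add $e_3,\dots,e_n$ to every context, as in [9]. These rays are orthogonal to $a$, so the derivation is unchanged. The old states extend by zeros, and each added ray has a state in which it alone is true. ∎

### D. How Small Can a Gadget Be?

A *probability measure* on $\Gamma$ is a function $f\ge0$ whose sum is at most one on every orthogonal set and equal to one on every context. If $f(a)=f(b)=1$, then $f=1$ on each $T_j$ and $f=0$ on each $F_j$. A gadget therefore carries no such measure. This is the characteristic property of the extended 01-gadgets of [6].

**Theorem 3.** Let $\Gamma\ni a,b$ have $N$ rays.

(i) If $\Gamma$ is a gadget, then $N\ge d+1+\log_2M$.

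(ii) If $\Gamma$ merely has no probability measure with $f(a)=f(b)=1$, then $N\ge2\log_dM$.

*Proof.* (i) Derive true rays one at a time, and stop when the first orthogonal pair appears, after $m\ge1$ steps. Give each true ray the weight $\delta(r)=1-|\langle e_0|r\rangle|^2$. The initial total weight is $\delta(a)+\delta(b)=1-c$.

If $r$ is derived from false rays $z_1,\dots,z_n$, then $\delta(r)=\sum_i|\langle e_0|z_i\rangle|^2$. Assign each $z_i$ to an earlier true ray orthogonal to it. A ray $p$ and the rays assigned to it are orthonormal, so by Bessel's inequality the latter contribute at most $\delta(p)$. Each step thus at most doubles the total weight. Two orthogonal rays have combined weight at least one. Hence $2^m(1-c)\ge1$.

The $n$ false rays of the last step are not among the $m+2$ true rays, since otherwise we would have stopped earlier. So $N\ge m+2+n$.

(ii) The probability measures form a polytope in $\mathbb R^N$. It contains $f(r)=|\langle e_0|r\rangle|^2$, for which $f(a)+f(b)=1+c$. The maximum of $f(a)+f(b)$ is less than 2 and is attained at a vertex.

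That vertex solves a nonsingular $N\times N$ linear system with integer right-hand side, whose rows are 0/1 vectors with at most $d$ ones. By Cramer's rule and Hadamard's inequality, its coordinates have a common denominator of at most $d^{N/2}$. Hence $1+c\le2-d^{-N/2}$. ∎

## IV. Quantum Predictions: Optimal Probabilities

### A. Quantum Bounds at a Given Depth

By Theorem 1, the largest probability of a click that can be forbidden in $k$ rounds is $P_k=c_k^2$. Equation (1) restates (6). The first value is the familiar $P_1=1/9$.

For two rounds, (7) turns $G(\tau^1)\ge1$ into $2(d-2)t\ge(1-t)^2$. Since $(1-c^2)/c^2=4t/(1-t)^2$, we obtain

$$
P_2=1-\frac2d . \tag{10}
$$

Higher dimension is therefore of no help in the first round, but from the second round onward it brings $P$ arbitrarily close to one.

For $d=3$ the next vector is

$$
\tau^2=\left(\frac{t(2-t)}{1-2t},\ \frac{t(2-t)}{(1-t)^2}\right).
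$$

The equation $G(\tau^2)=1$ becomes $2t^4-12t^3+20t^2-10t+1=0$. Its root $t\approx0.1323$ gives $P_3\approx0.587$.

### B. Comparison with Earlier Gadgets

For a qutrit the probabilities compare as follows.

| Depth $k$ | 1 | 2 | 3 | 4 | 10 |
|---|---|---|---|---|---|
| Nested bugs [10] | $1/9$ | $1/4$ | $0.36$ | $0.444$ | $0.694$ |
| Optimum $P_k$ | $1/9$ | $1/3$ | $0.587$ | $>0.765$ | $>0.996$ |

For each doubling of a large $M$, the iteration of [7] spends about $8.7$ ears and as many rounds. The tower of squares spends four ears and one round. By (6), the latter rate is optimal in dimension three.

The tests of [10] exclude noncontextual models whose probabilities are drawn from a finite set, with largest value $\omega$ below one. Any gadget with $P>\omega$ serves this purpose, because $f(a)=1$ then forces $f(b)\le\omega$. In the counting of [10], which omits the completing rays $x',y',w$, nested bugs have $6k+2$ rays and the tower has $12J+2$. For $P$ just above $\omega=0.9$, recursion (9) gives $J=5$. The 224 rays quoted in [10] are thus replaced by 62.

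### C. The Price of Value Indefiniteness

A configuration proves $b$ *value indefinite* if no admissible assignment with $a$ true gives $b$ a value [8]. It must then also refute "$a$ true, $b$ false". The depth of that refutation is defined as before, with $T_0=\{a\}$ and with $b$ included in every $F_j$.

**Corollary.** The least number of rounds in which one configuration can refute each of the two values of $b$ is

$$
\max\left\{K_d\big(\sqrt P\big),\ 1+K_d\big(\sqrt{1-P}\big)\right\}. \tag{11}
$$

With $L=\log_2\frac1{P(1-P)}$, the least number $N$ of rays proving $b$ value indefinite satisfies

$$
d+\tfrac12L\le N\le d+124+20L . \tag{12}
$$

*Proof.* As in [7,9], let $a^*$ and $b^*$ be the rays in the plane of $a,b$ orthogonal to $a$ and to $b$, respectively. Then $|\langle a|b^*\rangle|^2=1-P$.

Suppose $a$ is true and $b$ is false. If $n$ orthogonal false rays all lie in $a^\perp$, they force only $a$. Otherwise they consist of $b$ and a basis of $a^\perp\cap b^\perp$, and they force $b^*$. So either inference stalls without contradiction, or $T_1=\{a,b^*\}$. From then on the process is that of Section II B for $a,b^*$, since $b\perp b^*$.

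Conversely, the contexts $\{a,a^*,e_2,\dots,e_n\}$ and $\{b,b^*,e_2,\dots,e_n\}$ make the first step available. Joining them to gadgets for $a,b$ and for $a,b^*$ refutes both values. Theorem 1 now gives (11).

If $\Gamma$ proves $b$ indefinite, then $\Gamma$ is a gadget for $a,b$, and $\Gamma\cup\{b^*\}$ is one for $a,b^*$. Note that $1/(1-P)\le M\le2/(1-P)$, and similarly for $b^*$ with $P$ in place of $1-P$. Theorem 3(i) gives the lower bound in (12). Two gadgets from Theorem 2, built in the same three-dimensional subspace and joined by the two contexts above, give the upper bound. ∎

By (11), some observable can be proved indefinite in $k$ rounds exactly when $k\ge2$ and $P_k+P_{k-1}\ge1$. Equations (6) and (10) then give the least possible number of rounds in each dimension:

- **Two for $d\ge18$,** since $1-2/d+1/9\ge1$ exactly in this range.
- **Three for $4\le d\le17$,** since $P_2+P_3\ge1/2+(8/9)^2>1$.
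- **Four for $d=3$,** since $P_2+P_3\le1/3+(7/9)^2<1$, whereas $P_3+P_4\ge(3/4)^2+(7/8)^2>1$.

## V. Epistemic Bookkeeping

Every click that is neither certain nor impossible can be declared forbidden by forced noncontextual inference. The closer it is to certainty, the longer the chain of counterfactual steps must be, and (5) gives the exact length.

The bounds concern strategy (II) and ideal preparations. They do not apply to arguments by cases, and they make no statement about robustness to noise. The depth is determined exactly, but the coefficient of $\log_2M$ in the least size is only located between 1 and 20. Separating two-valued states at the exact optimal depth have been established for $d=3$ away from the thresholds. Whether they can always be had at the thresholds, or at the optimal depth in higher dimensions, is left open.

## Appendix: Supplemental Material on Faithful Representations

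All rays here lie in $\mathbb R^3$. Two distinct rays have exactly one common orthogonal ray, so four distinct rays never form a 4-cycle of orthogonalities. Also, a plane contains at most two rays of a nonsingular conic.

Choose signs so that $\gamma=\langle p|q\rangle\in(0,1)$. The form $B(z)=\langle p|z\rangle\langle z|q\rangle$ has eigenvalues $(\gamma\pm1)/2$ and $0$, and trace $\gamma$. Hence $E(p,q)=\{B=\gamma\}$ is a nonsingular conic.

### 1. Proof of Lemma 2

The map $x\mapsto y$ is a bijection from the rays of $p^\perp$ onto those of $q^\perp$, because $q\notin p^\perp$. Since $B(x)=B(y)=0$, the trace gives $B(r)=\gamma$. Conversely, the argument following (8) shows that every $r\in E(p,q)$ is a tip. The tip determines the ear: $x=p\times r$ if $r\ne p$, and $y=q\times r$ otherwise.

Thus each of the five added rays is an injective function of $x$, and for all but finitely many $x$ none of them lies in $\Gamma$. An old ray other than $p$ is orthogonal to only one ray of $p^\perp$, and likewise for $q$. Every old ray is orthogonal to at most two rays of $E(p,q)$. Discarding finitely many $x$ therefore removes all unwanted orthogonalities with $\Gamma$.

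In particular $x,x'\notin q^\perp$ and $r\notin p^\perp\cup q^\perp$, so the five rays are distinct. Each of the remaining pairs

$$
(x',y),\quad(x',r),\quad(x',y'),\quad(y',x),\quad(y',r)
$$

would close a 4-cycle if it were orthogonal. ∎

### 2. Proof of Lemma 3

Use the coordinates (2) for $p,q$, so that $1/2<t<1$. Then $E(p,q)=\partial C(\tau)$ with $\tau=(t,t/(1-t))$ and $\tau_2>1$. At the ray $(1,0,\sqrt{\tau_2})$ of this conic, $Q_\tau<0$. By Lemma 1(i), every nearby $r$ on the conic is orthogonal to some $s$ on it. So there are infinitely many orthogonal pairs $(r,s)$ of tips.

For $w=r\times s$ the trace gives $B(w)=-\gamma$. This too is a nonsingular conic, because $\gamma\ne1/3$. Each of $r,s,w$ determines the pair $(r,s)$ up to two choices. After discarding finitely many pairs, each ear is therefore clean over $\Gamma$, and $w$ is neither equal nor orthogonal to a ray of $\Gamma$.

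Write $x_r,x_r',y_r,y_r'$ and $x_s,x_s',y_s,y_s'$ for the auxiliary rays of the two ears. None of $r,s,w$ is orthogonal to $p$ or $q$, and no auxiliary ray is orthogonal to both. So the only possible coincidences are between the two contexts at $p$, or between the two at $q$.

Now $x_s=x_r$ would give $r=s$, and $x_s=x_r'$ would give the 4-cycle $r,x_r,x_s,s$. The two contexts at $p$ are thus different. They meet only in $p$ and have no further orthogonalities between them. The same holds at $q$. All eleven added rays are therefore distinct.

Up to exchanging the ears or the parents, four kinds of unwanted orthogonality remain.

- If $z\in\{s,w\}$ were orthogonal to $x_r$ or to $x_r'$, we would get the 4-cycle $z,x_r,y_r,r$ or $z,x_r',x_r,r$.
- If $z\in\{y_s,y_s'\}$ were orthogonal to $x_r$, we would get $z,x_r,y_r,q$.
- If $x_r'\perp y_s$, we would get $x_r',y_s,x_s,p$.
- For the pair $x_r',y_s'$, put $\alpha=\langle p|r\rangle$ and $\beta=\langle q|s\rangle$, both nonzero. These rays are spanned by $r-\alpha p$ and $s-\beta q$. Since $\langle r|q\rangle=\gamma/\alpha$ and $\langle p|s\rangle=\gamma/\beta$, their scalar product is
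$$
-\frac{\gamma}{\alpha\beta}\left(\alpha^2+\beta^2-\alpha^2\beta^2\right)\ne0 .
$$

The extension is therefore clean. ∎

### 3. Proof of Theorem 1(iii)

For $k=1$ use Lemmas 3 and 4. Let $k\ge2$ and $E=E(a,b)=\partial C(\tau^1)$.

*An exceptional curve.* Consider quadruples $(p,q,x,y)$ with $p,q\in E$ and $p\perp x\perp y\perp q$. Each specifies two ears on $a,b$ with tips $p,q$, and a third, possibly degenerate, ear with tip $r=x\times y$. Call the quadruple *bad* if these do not extend $\{a,b\}$ cleanly.

There is one free parameter for each ear. By Lemma 2, applied three times, the bad quadruples form a semialgebraic set of dimension at most two. The rays $r$ that arise from infinitely many bad quadruples therefore form a set of dimension at most one. Let $Y$ be an algebraic curve containing this set and $E$.

*Building from the top.* For $2\le j\le k$, call a ray *$j$-interior* if it lies outside $Y$ and satisfies (3) strictly for $\tau^{j-1}$. Since $c_{k-1}<c<c_k$, strict monotonicity gives $G(\tau^{k-1})>1$. A small generic rotation of the basis through $e_0\pm e_i$ then yields a context $\{r,s,w\}$ that is clean over $\{a,b\}$ and in which $r,s$ are $k$-interior. We attach derivations recursively, with $\Gamma$ denoting the configuration built so far.

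If $r$ is $j$-interior, the proof of Lemma 1(ii) gives an arc of contexts $\{r,x,y\}$ with $Q_{\tau^{j-1}}<0$ at both $x$ and $y$. All but finitely many contexts through a given ray of $\Gamma$ extend $\Gamma$ cleanly.

For $j\ge3$, choose a clean context from this arc such that neither $x^\perp$ nor $y^\perp$ is contained in $Y$. By the proof of Lemma 1(i), each of these planes meets the interior of $C(\tau^{j-1})$, and so contains infinitely many $(j-1)$-interior rays. Attach clean contexts $\{x,x',p\}$ and $\{y,y',q\}$ with $p,q$ of this kind, and continue from $p$ and $q$.

*The last two levels.* For $j=2$, Lemma 1(i) supplies infinitely many quadruples with tip $r$. Only finitely many are bad, because $r\notin Y$. Since $r\notin E$, each of $p,q,x,y$ determines the quadruple up to finitely many choices. We may therefore also assume that the context $\{r,x,y\}$ and the two ears on $a,b$ are each clean over $\Gamma$.

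It remains to compare $x'$ and $y'$ with $\Gamma$. The ray $x'$ is new, since it differs from $r$, the only ray of $\Gamma$ orthogonal to $x$. It is spanned by $r-\langle p|r\rangle p$. So it is orthogonal to $z\in\Gamma$ only if

$$
\langle z|p\rangle\langle p|r\rangle=\langle z|r\rangle\,\|p\|^2 .
$$

This is a nontrivial quadratic equation in $p$. It is solved by $p=r\notin E$, so it has only finitely many solutions on the nonsingular conic $E$. The same applies to $y'$. A clean choice therefore exists.

The finished configuration is a gadget of depth at most $k$, and hence exactly $k$ by part (i). Lemma 4 applies to it. ∎
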